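\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sN}{\mathsf N}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Low energy asymptotics for long-range potentials]{Complete low energy asymptotics for Schr\"odinger operators with a long-range potential}
\author{Claude}
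\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sussman proved that, for a short-range Schr\"odinger operator on an asymptotically conic manifold with no bound state or resonance at zero energy, the output of the limiting resolvent is an explicit exponential times a function which is jointly polyhomogeneous in energy and position. We extend this to long-range potentials $V\sim Zr^{-\mu}$, for every $\mu\in(0,2)$, both signs of $Z$, and every dimension $d\geq2$, with no spectral assumption at zero energy. Without spherical symmetry, only the attractive Coulomb case was known. For repulsive potentials we expand the solution to all orders relative to its exponentially small size: under the barrier, across the turning point, and out to infinity. We also show that the theorem becomes false if $Z$ is allowed to depend on the direction.
\end{abstract}

\maketitle
\tableofcontents

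\section{Introduction}

The subject of this paper is already visible in the equation
\[
-u''+Zr^{-\mu}u=Eu,
\]
with $E>0$ small and $r$ large. The potential dominates the energy out to the radius $(|Z|/E)^{1/\mu}$. If $\mu>2$, this radius is a small fraction of the wavelength $E^{-1/2}$. If $\mu<2$, it contains about $E^{1/2-1/\mu}$ wavelengths, and the low energy limit is semiclassical. For $Z<0$, solutions then oscillate more and more often before they reach the free region. For $Z>0$, an outgoing solution tunnels under a barrier, passes a turning point, and emerges exponentially small. No single expansion describes all of this. One wants a full expansion in each regime, with the expansions agreeing where the regimes meet, and one wants this for PDE in which the variables do not separate.

For short-range potentials this was achieved by Sussman \cite[Theorem 1]{Sus24}, building on Hintz \cite{Hin22} and Vasy \cite{Vas21}; see \cite{GHS13} for the resolvent kernel. His theorem assumes that $V=O(r^{-3})$, that $d\geq3$, and that there is no bound state or resonance at zero energy. It says that, for Schwartz $f$, the function $R(E\pm i0)f$ is an explicit exponential times a function which is polyhomogeneous on a blow-up of energy--position space. Long-range potentials are expressly left aside there.

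The closest long-range result is also due to Sussman \cite{Sus22}, who proves such a theorem for $\mu=1$, $Z<0$. He points to the repulsive case as harder because of its turning point, and treats its ODE version in \cite{Sus23}. For general $\mu\in(0,2)$, Yafaev \cite{Yaf82} found the leading low energy asymptotics of the radial problem. Without symmetry, resolvent bounds and expansions in fixed weighted spaces are due to Nakamura \cite{Nak94}, Fournais--Skibsted \cite{FS04} and Wang \cite{Wan20}. For attractive potentials, scattering theory and radiation conditions down to zero energy are developed in \cite{DS09,Ski12,IT26}. These works do not give expansions to all orders jointly in $E$ and $r$. We prove such expansions for all $\mu\in(0,2)$ and all $Z\neq0$.

\subsection{Main result}

Let $X$ be a compact connected manifold of dimension $d\geq2$ with boundary $Y$, and let $1/r$ be a boundary defining function. Let $H=\triangle_g+V$, where $\triangle_g\geq0$, and let $R(z)=(H-z)^{-1}$. We call $H$ \emph{admissible} if, near $Y$,
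\[
g=\mathrm dr^2+r^2h(r),\qquad V=V_0(r)+W,\qquad V_0\sim Zr^{-\mu},\qquad W=O(r^{-1-\mu/2-\epsilon}),
\]
where $0<\mu<2$, $Z\in\mathbb R\setminus\{0\}$, $\epsilon>0$, and all coefficients have full expansions as $r\to\infty$. The precise definition is in \S\ref{ss:adm}. After a change of coordinates (Proposition \ref{p:normal}), this includes every metric allowed in \cite{Sus24} or \cite{Sus22}, together with every real potential
\[
V\in r^{-\mu}C^\infty(X)\quad\text{such that}\quad r^\mu V|_Y=Z .
\]

Put $\lambda=(E/|Z|)^{1/\mu}$ and $s=\lambda r$. We work at small energies $0\le E\leq E_0$, that is $0\le\lambda\leq\lambda_0$, on the manifold with corners
\[
M=\big[[0,\lambda_0]_\lambda\times X;\{0\}\times Y\big].
\]
As in \cite{Sus24}, its relevant faces are called zf ($s=0$), tf ($\lambda=1/r=0$), and bf ($s=\infty$). Fix a large radius $r_0$, and for $r\geq r_0$ set
\[
k=(E-V_0+i0)^{1/2},\qquad \Phi(r,E)=\int_{r_0}^rk\dd r .
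\]
We extend $\Phi$ smoothly to the rest of $X^\circ$.

If $Z>0$, there is a turning point $r_*$, defined by $V_0(r_*)=E$, which lies near $s=1$. In this case we also need the tunneling action $\Sigma$ and Langer's variable $\zeta$,
\[
\Sigma(E)=\int_{r_0}^{r_*}|k|\dd r,\qquad \tfrac23|\zeta|^{3/2}=\Big|\int_{r_*}^r|k|\dd r\Big|,\qquad \operatorname{sgn}\zeta=\operatorname{sgn}(r_*-r),
\]
and the outgoing Airy wave
\[
\psi_{\Ai}=\pi^{1/2}e^{-i\pi/4}e^{-\Sigma}\,|\partial_r\zeta|^{-1/2}\big(\Bi(\zeta)+i\Ai(\zeta)\big).
\]
If $Z<0$, set $\Sigma=0$.

\begin{theorem}\label{t:A}
Let $H$ be admissible. The following holds if $E_0>0$ is small enough.
\begin{enumerate}[label=(\alph*)]
\item For every $f\in\cS(X)$,
\[
R(E\pm i0)f=e^{\pm i\varphi}u_\pm\quad\text{with $u_\pm$ polyhomogeneous on $M$.}
\]
Here $\varphi=\Phi$ if $Z<0$. If $Z>0$, then $\varphi=\chi(s)\Re\Phi$, where $\chi$ is smooth, zero for $s\leq2$, and one for $s\geq3$.

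\item Let $f\in e^{i\Phi(\cdot,0)}\cS(X)$. (This space contains $C_c^\infty(X^\circ)$, and equals $\cS(X)$ if $Z<0$.) Let $\iota=1$ if $Z>0$ and $f\not\perp\ker_{L^2}H$, and let $\iota=0$ otherwise. Then there is $c\in C^\infty(Y)$ such that, for $r\geq r_0$,
\begin{equation}\label{e:LG}
R(E+i0)f=E^{-\iota}r^{-(d-1)/2}k^{-1/2}e^{i\Phi}\,a .
\end{equation}
This holds for all $s$ if $Z<0$, and for $|s-1|\geq1/8$ if $Z>0$. The amplitude $a$ is polyhomogeneous and continuous on that part of $M$, it is smooth in $E$ at \textup{zf}, and $a|_{\mathrm{tf}}=c$. If $Z>0$, then for $1/2\leq s\leq2$,
\begin{equation}\label{e:Airy}
R(E+i0)f=E^{-\iota}r^{-(d-1)/2}\big(a_1\psi_{\Ai}+E^{-1/2}a_2\,\partial_r\psi_{\Ai}\big),
\end{equation}
where $a_1-c$ and $a_2$ are polyhomogeneous and vanish at \textup{tf}. Finally, $c\neq0$ whenever $f\in C_c^\infty(X^\circ)\setminus HC_c^\infty(X^\circ)$.
\end{enumerate}
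\end{theorem}

\begin{remark*}
Part (a) is the conclusion of \cite[Theorem 1]{Sus24}, with the phase and the blow-up adapted to the potential. For $Z>0$, the function $u_\pm$ vanishes to infinite order at tf, and part (b) expands what lies beyond all those orders. The condition on $f$ in (b) is necessary up to powers of $r$, as one sees by applying $H-E$ to \eqref{e:LG}. Zero energy bound states are allowed, and they cost exactly one factor of $E^{-1}$.
\end{remark*}

It is natural to ask whether the isotropy assumptions can be dropped as well. They cannot.

\begin{theorem}\label{t:B}
Let $H=\triangle+V$ on $\mathbb R^d$ with $V$ smooth and real, and let $f\in C_c^\infty\setminus HC_c^\infty$. Let $\mathsf z\in C^\infty(\mathbb S^{d-1})$ be positive and not constant on any open set.
\begin{enumerate}[label=(\alph*)]
\item Suppose $V=-\mathsf z(\theta)r^{-\mu}$ for large $r$. Then, near \textup{zf}, $R(E+i0)f$ is not of the form $e^{i\varphi}u$ for any polyhomogeneous $u$ and any real polyhomogeneous $\varphi$ which is continuous up to the interior of \textup{zf}.
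\item Suppose $V=Zr^{-\mu}+\mathsf z(\theta)r^{-1-\mu/2}$ for large $r$, and let $V_0=Zr^{-\mu}$. Then $e^{-i\Phi}R(E+i0)f$ is not polyhomogeneous near \textup{zf}.
\end{enumerate}
\end{theorem}

Thus the exponent $1+\mu/2$ is sharp for Theorem \ref{t:A}(b). We do not study whether a non-radial phase can accommodate anisotropic terms of size between $r^{-\mu}$ and $r^{-1-\mu/2}$. Nor do we treat the non-symmetric operator families which are also allowed in \cite{Sus24}.

\subsection{Method of proof and outline}

The overall scheme is that of \cite{Hin22,Sus24}. We solve away errors alternately at zf and tf, sum the result to an $O(E^\infty)$-quasimode, and remove the last error with a resolvent estimate. Each of these steps needs a different argument here. At tf the model problem is a transport equation, which we solve in \S\ref{s:tf}. It is continued through the turning point with the two-term Airy ansatz of Langer and Olver \cite[Ch.\ 11]{Olv74}. The resolvent estimate is in \S\ref{s:est}. Exact solutions at zero energy, and for $O(E^\infty)$ forcing, are produced in \S\ref{s:zf}. Theorem \ref{t:A} is proved in \S\ref{s:main}, where bound states are handled by the usual finite-rank reduction. In \S\ref{s:ex} we derive the threshold law for the spectral density and prove Theorem \ref{t:B}.

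\subsection{The mechanism behind the estimate}

For $Z>0$, an error of size $O(E^\infty)$ is useless for (b), since the solution is far smaller. We need an estimate which carries the exact exponential weight. Let $\psi$ be an outgoing radial wave, put $\beta=-\psi'/\psi$, and write the solution as $r^{-(d-1)/2}\psi a$. The equation for $a$ is essentially
\[
-a''+2\beta a'+r^{-2}\triangle_ha=F.
\]
Pairing with $2r^\alpha a'$ produces the density
\[
r^\alpha\big[(4\Re\beta+\alpha/r)|a'|^2+(2-\alpha)r^{-3}|\mathrm d_Ya|^2\big].
\]
In the repulsive case $|\psi|$ decreases, even through the turning point, so $\Re\beta\geq0$. In the attractive case $|\psi|$ grows at most like $r^{\mu/4}$. In both cases the density is positive when $\mu<\alpha<2$, and such an $\alpha$ exists exactly in the long-range case. The multiplier is familiar from radiation condition bounds \cite{IS72,IT26} and from the $r^p$-method \cite{DR10}. Here it serves as an Agmon estimate at the same time.

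\section{Geometric setup and the admissible operators}\label{s:setup}

\subsection{Metric and potential}\label{ss:adm}

Identify a neighborhood of $Y$ with $[1,\infty]_r\times Y_\theta$, and let $0<r<1$ elsewhere. A prime denotes $\partial_r$ at fixed $E$ and $\theta$. The space $S^m$ consists of the smooth functions on $X^\circ$ all of whose derivatives with respect to $r\partial_r$ and $\partial_\theta$ are $O(r^m)$. Thus $\cS=\cS(X)=\bigcap_mS^m$.

Polyhomogeneous (``phg'') functions have expansions in terms $\rho^j(\log\rho)^l$ at each boundary face, with $\rho$ a defining function. Our exponents $j$ are real. \emph{Order $\geq m$} means that only $j\geq m$ occur. We use the standard properties of these functions \cite{Mel92}. In particular they can be summed asymptotically, and those which are continuous up to the boundary are stable under composition with smooth functions and under the implicit function theorem.

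We say that $H=\triangle_g+V$, with $g$ and $V$ smooth on $X^\circ$ and $V$ real, is \emph{admissible} if for some $\mu\in(0,2)$ and $Z\neq0$ the following holds for large $r$.
\begin{enumerate}[label=(A\arabic*)]
\item $g=\mathrm dr^2+r^2h(r)$, where $h_0$ is a metric on $Y$ and $h(r)-h_0$ is phg of positive order.
\item $V=V_0(r)+W$, where $V_0$ is real, and $r^\mu V_0-Z$ and $r^{1+\mu/2}W$ are phg of positive order.
\end{enumerate}
Fix $\epsilon>0$ strictly smaller than these three orders, and strictly smaller than $\mu$ and $1-\mu/2$. Fix also $\alpha\in(\mu,2)$. We will decrease $E_0$ finitely many times without comment.

\begin{proposition}\label{p:normal}
Let $g$ be a smooth scattering metric which differs from $\mathrm dr^2+r^2h_0$ by an element of $r^{-1}C^\infty(X;\operatorname{Sym}^2{}^{\mathrm{sc}}T^*X)$. Suppose that $g(\partial_r,\partial_r)=1+\mathfrak m/r+O(r^{-2})$ with $\mathfrak m$ constant. Let $V\in r^{-\mu}C^\infty(X;\mathbb R)$ satisfy $r^\mu V|_Y=Z$. Then $H$ is admissible, with $V_0=Z\tilde r^{-\mu}$, in coordinates
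\[
\tilde r=r+\tfrac12\mathfrak m\log r+O(1/r),\qquad\tilde\theta=\theta+O(1/r).
\]
The two coordinate systems define the same phg functions.
\end{proposition}

The proof is in \S\ref{s:omitted}.

Write $\mathrm{dvol}_g=J\dd r\dd h_0$, and extend $J$ to a positive function on $X^\circ$. For large $r$,
\begin{equation}\label{e:red}
J^{1/2}(H-E)J^{-1/2}=-\partial_r^2+q+r^{-2}\triangle(r)+W_1,\qquad q=V_0-E .
\end{equation}
Here $\triangle(r)=-\operatorname{div}_{h_0}h(r)^{-1}\mathrm d_Y$, and $W_1=W+J^{-1/2}(\partial_r^2-r^{-2}\triangle(r))J^{1/2}$, so that $W_1-W\in S^{-2}$. Let $\|\cdot\|_\ell$ be the $H^\ell(Y,h_0)$ norm, with $\|\cdot\|=\|\cdot\|_0$, and let $\cD_r(v)=\langle\triangle(r)v,v\rangle$. A dot on such a form means that its coefficients are differentiated in $r$. Thus $|\dot\cD_r|=o(r^{-1-\epsilon})\cD_r$.

\subsection{Function spaces}

Near zf we use the coordinates $t=s^\mu=Er^\mu/|Z|$, $1/r$, $\theta$. Near bf we use $\lambda$, $1/s$, $\theta$. A defining function of tf is $\rho_{\mathrm{tf}}=\lambda+1/r$.

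Let $\Gamma$ be the smallest index set which is closed under addition and contains $(0,0)$, $(1,0)$, $(\mu,0)$ and the index sets of $h$, $r^\mu V_0$ and $rW$. Every element of $\Gamma$ other than $(0,0)$ has positive exponent. Let $\cA^m$ be the space of phg functions on $M$ which
\begin{itemize}
\item are smooth in $t$ at zf,
\item have order $\geq m$ at tf, and
\item have index set $\Gamma$ at bf.
\end{itemize}
Let $\cA^m_+$ be the subspace of those which vanish at bf. Then $\cA^m\cA^{m'}\subset\cA^{m+m'}$ and $r\partial_r\cA^m\subset\cA_+^m$. The size of the local momentum is
\[
\varkappa=(E+r^{-\mu})^{1/2}.
\]
We have $\varkappa^{\pm1}\in\cA^{\pm\mu/2}$ and $q\in\varkappa^2\cA^0$. By the choice of $\epsilon$,
\begin{equation}\label{e:gain}
r^{-2},\ W_1\ \in\ \varkappa r^{-1}\cA_+^\epsilon .
\end{equation}

The residual space is $\cR=C^\infty([0,E_0]_E;\cS)$. Its elements are the functions in $\cA^0$ which vanish to infinite order at tf and bf. In particular, a cutoff at bounded $r$ changes an element of $\cA^m$ only by an element of $\cR$. We write $E^\infty\cR=\bigcap_NE^N\cR$, and similarly for other spaces.

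\subsection{The model wave}

Let $\psi_{\mathrm{LG}}=k^{-1/2}e^{i\Phi}$. If $Z<0$, set $\psi=\psi_{\mathrm{LG}}$. If $Z>0$, set
\[
\psi=\chi_0(s)\psi_{\Ai}+(1-\chi_0(s))\psi_{\mathrm{LG}},
\]
where $\chi_0\in C_c^\infty((1/4,4))$ equals one near $[1/2,2]$. The \emph{regular region} is all of $M$ if $Z<0$, and is $\{|s-1|\geq1/8\}$ if $Z>0$. Define
\[
\beta=-\psi'/\psi,\qquad\Theta=\psi''/\psi-q,\qquad\omega=r^{-1}+\max\{\Re\beta,0\}.
\]

\begin{lemma}\label{l:model}
If $r_0$ is large and $E_0$ is small, then $\psi$ has no zeros, and the following holds uniformly for $r\geq r_0$ and $E\in[0,E_0]$.
\begin{enumerate}[label=(\roman*)]
\item $\Theta\in r^{-2}\cA^0$. On the regular region, $\psi/\psi_{\mathrm{LG}}\in1+\cA^\epsilon$, $\beta+ik\in r^{-1}\cA^0$, and $(\beta/\varkappa)^{\pm1}$ are bounded elements of $\cA^0$.
\item $|\beta|\lesssim\varkappa$ and $|\beta'|\lesssim\varkappa\omega$.
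\item $4\Re\beta+\alpha/r\gtrsim\omega$.
\item The functions $(|\psi|e^{\Im\Phi})^{\pm1}$, and all derivatives of $\log\psi$ in $(r,E)$ of positive order, are bounded by powers of $r$.
\end{enumerate}
\end{lemma}

This is also proved in \S\ref{s:omitted}. Let $\Psi$ be a nowhere vanishing smooth function on $[0,E_0]\times X^\circ$ which equals $J^{-1/2}\psi$ for $r\geq r_0$. We extend $\psi$ and $\beta$ smoothly to the interior as well, with $\psi=J^{1/2}\Psi$. Our conjugated operator is $L=\Psi^{-1}(H-E)\Psi$. For $r\geq r_0$,
\begin{equation}\label{e:L}
L=-\partial_r^2+2\beta\partial_r+A,\qquad A=r^{-2}\triangle(r)+W_1-\Theta .
\end{equation}

\subsection{The Sommerfeld problem}

Fix $E>0$. A smooth solution of $(H-E)u=f$ is a \emph{Sommerfeld solution} if $U=J^{1/2}u$ is bounded and $U'-ikU=O(1/r)$ as $r\to\infty$.

\begin{lemma}\label{l:somm}
Suppose that a Sommerfeld solution exists for every forcing in $C_c^\infty(X^\circ)$. If $u$ is a Sommerfeld solution with forcing $f\in\cS$, then $R(E+i\eta)f\to u$ in $rL^2(X,g)$ as $\eta\to0^+$.
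\end{lemma}

\begin{proof}
Suppose that $H\phi=E\phi$ with $\phi\in L^2$. Then $\phi\in H^1$, so the Cauchy data of $J^{1/2}\phi$ tend to zero in $L^2(Y)$ along a sequence of radii. Green's formula against Sommerfeld solutions gives $\phi\perp C_c^\infty$. So $E$ is not an eigenvalue, and $\eta R(E+i\eta)\to0$ strongly.

Choose a real function $\tau(r)$ with $\tau'=1/(2k)$ for large $r$. There,
\[
(-\partial_r^2-i\eta)(e^{-\eta\tau}U)=e^{-\eta\tau}\big[-U''+\eta k^{-1}(U'-ikU)+\eta\tau''U-\eta^2\tau'^2U\big].
\]
Since $\|e^{-\eta\tau}u\|_{L^2}=O(\eta^{-1/2})$, we get $(H-E-i\eta)(e^{-\eta\tau}u)=f+\eta f_\eta$, where $f_\eta$ converges in $L^2$. Hence $e^{-\eta\tau}u-R(E+i\eta)f=\eta R(E+i\eta)f_\eta\to0$ in $L^2$.
\end{proof}

\section{Analysis at tf}\label{s:tf}

In this section we solve $Lw=F$ modulo $\cR$. At the turning point $\beta$ is not phg, so we adjoin it to our spaces. The spaces for solutions and for forcings are
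\[
\cB^m=\cA^m+\beta\varkappa^{-1}\cA^m,\qquad\cF^m=\varkappa r^{-1}\cA^m_++\beta r^{-1}\cA_+^m .
\]
On the regular region, the second summands are redundant.

Let $w=a-\beta b$ with $a\in\cA^m$ and $b\in\varkappa^{-1}\cA^m$. Then $\psi w=\psi a+\psi'b$. Using $\psi''=(q+\Theta)\psi$, we compute
\[
Lw=\big[-a''+Aa-2(q+\Theta)b'-(q+\Theta)'b\big]+\beta\big[2a'+b''-Ab\big].
\]
By \eqref{e:gain}, it follows that $L\cB^m\subset\cF^m$, and that
\begin{equation}\label{e:transport}
L(a-\beta b)\equiv2\beta a'-(2qb'+q'b)\mod\cF^{m+\epsilon}.
\end{equation}

\begin{lemma}\label{l:int}
If $F\in\cA^m_+$, then there is $a\in\cA^m$ with $ra'=F$ for large $r$.
\end{lemma}

\begin{proof}
Put $x=1/r$. Near zf we have $r\partial_r=\mu t\partial_t-x\partial_x$ and $F\sim\sum_jt^jF_j(x,\theta)$. The equation $(\mu j-x\partial_x)a_j=F_j$ has a phg solution with the same exponents as $F_j$ and at most one more logarithm. To find it, solve term by term, and integrate the rapidly vanishing remainder from $x=0$. The $a_j$ have a common index set, so Borel's lemma gives an element of $\cA^m$ supported near zf with Taylor series $\sum_j t^ja_j$.

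We may therefore assume that $F$ vanishes to infinite order at zf and is supported in $r\geq r_0$. Since $x=\lambda/s$, such an $F$ is phg of order $\geq m$ in $\lambda$, with values in functions of $(s,\theta)$ which vanish to infinite order at $s=0$. Take $a=\int_0^sF\dd s/s$. At bf, the integration adds only a term of index $(0,0)$.
\end{proof}

\begin{lemma}\label{l:step}
If $F\in\cF^m$, then there is $w\in\cB^m$ with $Lw-F\in\cF^{m+\epsilon}$.
\end{lemma}

\begin{proof}
If $Z<0$, solve $2\beta w'=F$ using Lemma \ref{l:int}. If $Z>0$, we split $F$ by a partition of unity in $s$ and work from left to right.

\emph{Forcing supported in $s<3/4$.} Solve $2\beta a'=F$ by Lemma \ref{l:int}, and cut $a$ off between $s=3/4$ and $s=7/8$. Modulo $\cF^{m+\epsilon}$, this leaves an error in $\cF^m$ of the next type.

\emph{Forcing supported in $1/2<s<2$.} Write $F=F_0+\beta F_1$, where $F_0\in\varkappa r^{-1}\cA^m$ and $F_1\in r^{-1}\cA^m$ are supported in this region. On $1/4\leq s\leq4$ we have
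\begin{equation}\label{e:q1}
q=E(s_*-s)q_1,\qquad s_*=\lambda r_*,
\end{equation}
where $s_*-1$ is phg of positive order in $\lambda$, and $q_1$ is phg, continuous and positive. The equation $2qb'+q'b=-F_0$ has the solution
\[
b=-\frac{\operatorname{sgn}q}{2|q|^{1/2}}\int_{r_*}^r\frac{F_0}{|q|^{1/2}}\dd r
=\frac{1}{2\lambda Eq_1^{1/2}}\int_0^1\big(q_1^{-1/2}F_0\big)\big(s_*+\tau(s-s_*)\big)\frac{\mathrm d\tau}{\tau^{1/2}} .
\]
The second expression shows that $b\in\varkappa^{-1}\cA^m$, also across the turning point. For $s\leq1/2$, the function $c_0=q^{1/2}b$ is independent of $s$. Solve $2a'=F_1$ with $a=c_0$ for $s\leq1/2$. By \eqref{e:transport}, $L(a-\beta b)\equiv F$ modulo $\cF^{m+\epsilon}$ on $1/4\le s\le 4$.

Let $w=\chi_0(s)(a-\beta b)$. For $1/4\le s\leq1/2$, Lemma \ref{l:model}(i) gives
\[
a-\beta b=c_0(1-\beta q^{-1/2})\in\cA^{m+\epsilon}.
\]
So the cutoff on the left produces an error in $\cF^{m+\epsilon}$. The cutoff on the right produces an error in $\cF^m$ of the last type.

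\emph{Forcing supported in $s>3/2$.} Take $w=\int_{r_0}^rF/(2\beta)\dd r\in\cA^m$.
\end{proof}

\begin{proposition}\label{p:formal}
If $F\in\cF^m$, then there is $w\in\cB^m$ with $Lw-F\in\cR$.
\end{proposition}

\begin{proof}
Iterate Lemma \ref{l:step}, and sum the resulting $a$'s and $b$'s asymptotically at tf. This is possible because their index sets at zf and bf are fixed. The remaining error lies in every $\cF^{m'}$. Each derivative of $\beta$ near the turning point is bounded by a power of $1/\lambda$, so this error is phg and vanishes to infinite order at tf.

Its part supported in bounded $s$ lies in $\cR$. Let $G$ be the rest. The function $-\int_r^\infty G/(2\beta)\dd r$, cut off to $s\geq4$, lies in every $\cA^{m'}_+$. By \eqref{e:L}, it solves away $G$ up to an error of the same kind whose order at bf is larger by at least $\epsilon$. Iterate this, and sum asymptotically at bf.
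\end{proof}

\section{A uniform estimate for outgoing solutions}\label{s:est}

The potential $W_1$ may decay more slowly than $r^{-2}$, so we first conjugate it away. Since $L1\in\cF^\epsilon$, Proposition \ref{p:formal} gives $n\in1+\cB^\epsilon$ with $Ln\in\cR$. Cutting $n-1$ off to large $r$, we may assume that $|n-1|<1/2$. Let $K$ be any fixed finite-rank operator with kernel in $C_c^\infty(X^\circ\times X^\circ)$. It will be chosen in \S\ref{s:zf}. Put
\[
L_K=\Psi^{-1}(H+K-E)\Psi,\qquad L_*=n^{-1}L_Kn .
\]
For large $r$,
\begin{equation}\label{e:Lstar}
L_*=-\partial_r^2+2\beta_*\partial_r+r^{-2}(\triangle(r)+P),\qquad\beta_*=\beta-n'/n,
\end{equation}
where $P=-2h(r)^{-1}(\mathrm d_Y\log n,\mathrm d_Y\,\cdot\,)+r^2(Ln)/n$ is a first order operator on $Y$. By Lemma \ref{l:model}(ii),
\begin{equation}\label{e:small}
\omega^{-1}n'/n\text{ and the coefficients of $P$ are $O(\rho_{\mathrm{tf}}^{\epsilon/2})$ in $C^\infty(Y)$.}
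\end{equation}

For $T\leq\infty$, let $X_T=\{r\leq T\}\subset X^\circ$. On $X_T$ we use the norms
\[
\sN_\ell(a)^2=\int_{r_0}^Tr^\alpha\big(\omega\|a'\|_\ell^2+r^{-3}\|a\|_{\ell+1}^2\big)\dd r,\qquad
\|F\|_\cY^2=\int_{X_T}r^{\alpha+1}|F|^2J^{-1}\,\mathrm{dvol}_g .
\]
Note that $\|F\|_\cY<\infty$ for $F\in S^{-2}$. If $T<\infty$, a smooth function $a$ on $X_T$ is called \emph{outgoing} when $a'=0$ at $r=T$. If $T=\infty$, it is called outgoing when $\sN_0(a)<\infty$.

\begin{proposition}\label{p:est}
There is $r_1$ such that, uniformly in $E\in[0,E_0]$ and $T\in[r_1+1,\infty]$, every outgoing $a$ satisfies
\begin{equation}\label{e:est0}
\sN_0(a)\lesssim\|L_*a\|_\cY+\|a\|_{L^2(X_{r_1})}.
\end{equation}
If $T=\infty$, the same holds for each $\sN_\ell(a)$, with $\|L_*a\|_\cY$ replaced by an $S^{-2}$ seminorm of $L_*a$.
\end{proposition}

\begin{proof}
First let $v$ be outgoing and supported where $r$ is large. Let $L_0=-\partial_r^2+2\beta\partial_r+r^{-2}\triangle(r)$. For finite $T'\leq T$, integration by parts gives
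\begin{multline*}
2\Re\int^{T'}r^\alpha\langle L_0v,v'\rangle\dd r
=\int^{T'}r^\alpha\Big[\Big(4\Re\beta+\frac\alpha r\Big)\|v'\|^2+\frac{2-\alpha}{r^3}\cD_r(v)-\frac{1}{r^2}\dot\cD_r(v)\Big]\mathrm dr\\
+\Big[r^{\alpha-2}\cD_r(v)-r^\alpha\|v'\|^2\Big]_{r=T'} .
\end{multline*}
If $T<\infty$, the negative boundary term vanishes at $T'=T$. If $T=\infty$, it tends to zero along a sequence $T'\to\infty$, because $\sN_0(v)<\infty$. Since $\alpha<2$, Hardy's inequality gives $\int r^{\alpha-3}\|v\|^2\lesssim\int r^{\alpha-1}\|v'\|^2$. By Lemma \ref{l:model}(iii) and Cauchy--Schwarz, we obtain
\begin{equation}\label{e:ext}
\sN_0(v)^2\lesssim\int r^\alpha\omega^{-1}\|L_0v\|^2\dd r .
\end{equation}
By \eqref{e:small}, we have $\|(L_*-L_0)v\|\lesssim\rho_{\mathrm{tf}}^{\epsilon/2}(\omega\|v'\|+r^{-2}\|v\|_1)$. As $\omega^{-1}\leq r$, this term can be absorbed when $r$ is large and $E$ is small. So \eqref{e:ext} holds with $L_*$ in place of $L_0$. Apply it to a cutoff of $a$, and use interior elliptic estimates on the remaining compact set. This proves \eqref{e:est0}.

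For $\ell\geq1$ we use induction. Let $\Lambda=(1+\triangle_{h_0})^{1/2}$ and $B=(\Lambda^{-1}+\eta)^{-\ell}$, where $\eta\in(0,1)$. Each $B$ has order zero, and the family is bounded among operators of order $\ell$. Let $D=\triangle(r)-\triangle_{h_0}$. Then
\[
[\triangle(r),B]B^{-1}=-B[D,B^{-1}]=-\sum_{j=1}^\ell\binom\ell j\big(B\eta^{\ell-j}\Lambda^{-j}\big)\,\Lambda^j[D,\Lambda^{-j}],
\]
which is $O(r^{-\epsilon})$ from $H^1(Y)$ to $L^2(Y)$. Together with \eqref{e:small}, this gives
\[
\|[L_*,B]v\|\lesssim r^{-2-\epsilon}\|Bv\|_1+\omega\|v'\|_{\ell-1}+r^{-2}\|v\|_\ell,
\]
uniformly in $\eta$ and $E$. Apply \eqref{e:ext}, for $L_*$, to $Bv$, where $v$ is a cutoff of $a$ to sufficiently large $r$, depending on $\ell$. The first commutator term is absorbed, and the other two are controlled by $\sN_{\ell-1}(v)$. Now let $\eta\to0$. On the remaining compact set, use \eqref{e:est0} and elliptic regularity.
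\end{proof}

Next we convert angular regularity into symbol estimates.

\begin{lemma}\label{l:conormal}
Let $a$ be outgoing on $X^\circ$, with $F=L_*a\in S^{-2}$. Then $a\in S^0$ and $\varkappa a'\in S^{-2}$. For $E>0$, each seminorm of these two functions is at most $CE^{-N}$ times the sum of $\|a\|_{L^2(X_{r_1})}$ and a seminorm of $F$, for some $C$ and $N$.
\end{lemma}

\begin{proof}
All bounds in this proof hold after any number of $\theta$-derivatives. Put $\delta=1-\alpha/2$, so that $\delta+\mu/2<1$. Proposition \ref{p:est} and Cauchy--Schwarz give $a=O(r^\delta)$. If $E>0$, interior elliptic estimates cover $s\leq5$ at the cost of a power of $E$. So we may work in $s\geq4$ if $E>0$, and at large $r$ if $E=0$.

In these regions $n^{\pm1}$ and $(\beta_*/\varkappa)^{\pm1}$ are bounded in $S^0$. Moreover, $\psi_*=\psi n$ satisfies
\[
\psi_*(\tilde r)^2/\psi_*(r)^2=O\big((\tilde r/r)^{\mu/2}\big)\qquad\text{for }\tilde r\geq r .
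\]
Suppose that $y'-2\beta_*y=G_1$, where $G_1=O(r^{\delta-2}(r\varkappa)^{-j})$ and $\liminf_{r\to\infty} r^{\mu/2}\|y\|=0$. Since $(\psi_*^2y)'=\psi_*^2G_1$ and $r\varkappa$ is increasing, it follows that
\begin{equation}\label{e:ode}
y=-\psi_*^{-2}\int_r^\infty\psi_*^2G_1\dd r=O\big(r^{\delta-1}(r\varkappa)^{-j}\big).
\end{equation}

By \eqref{e:Lstar}, we have $a''-2\beta_*a'=G$, where $G=r^{-2}(\triangle(r)+P)a-F$. With $D_*=\beta_*^{-1}\partial_r$, this reads $(D_*-2)a'=G/\beta_*$. Hence $y_j=D_*^ja'$ satisfies
\[
y_j'-2\beta_*y_j=\beta_*D_*^j(G/\beta_*),\qquad y_{j+1}=2y_j+D_*^j(G/\beta_*).
\]
Assume that $(r\partial_r)^ia=O(r^\delta)$ for $i\leq j$. Then the right side of the first equation is $O(r^{\delta-2}(r\varkappa)^{-j})$. The condition on the $\liminf$ holds for $y_0$ because $\sN_0(a)<\infty$ and $\alpha>\mu$. For $j\geq1$ it holds because the second equation gives $y_j=O(r^{\delta-1})$ inductively. So \eqref{e:ode} applies to $y_0,\dots,y_j$, and this gives $(r\partial_r)^{j+1}a=O(r^\delta)$. By induction, $a\in S^\delta$.

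Now $a'=(a''-G)/(2\beta_*)\in S^{\delta-2+\mu/2}$ is integrable, so $a\in S^0$. The same equation then gives $\varkappa a'\in S^{-2}$. Each step is a linear estimate, so the seminorm bounds follow as well.
\end{proof}

\section{Analysis at zf and bf}\label{s:zf}

We regard functions $c\in C^\infty(Y)$ as functions on $X$, by means of a fixed cutoff in $r$.

\begin{lemma}\label{l:phg}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $E=0$, $w\in S^0$ and $Lw\in\cS$. Then there is $c\in C^\infty(Y)$ such that $w-c$ is phg on $X$ of order $\geq\epsilon$. If $c=0$, then $w\in\cS$.
\item If $w\in E^\infty C^\infty([0,E_0];S^0)$ and $Lw\in E^\infty\cR$, then $w\in E^\infty\cA^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:L}, $w$ has a limit $c$ as $r\to\infty$, and
\[
w=c+\mathcal Tw-\int_r^\infty\frac{Lw}{2\beta}\dd r,\qquad\mathcal Tw=\int_r^\infty\frac{Aw-w''}{2\beta}\dd r .
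\]
For $l\geq0$, the operator $\mathcal T$ maps $S^{-l}$ to $S^{-l-\epsilon}$, and it preserves polyhomogeneity. So $w\sim\sum_j\mathcal T^jc$, which proves (i). For (ii), use the same argument in $s\geq4$. There $\mathcal T$ preserves both the index set $\Gamma$ and infinite order vanishing in $E$. In $s\leq5$ there is nothing to prove.
\end{proof}

We now choose $K$. Let $\cN$ be the space of solutions of $Hu=0$ of the form $u=(\Psi n)|_{E=0}\,a$ with $a$ outgoing. It is finite-dimensional, by \eqref{e:est0} with $K=0$ and local compactness. If $Z>0$, then $\Psi|_{E=0}$ is Schwartz, so $\cN\subset\cS$ by Lemma \ref{l:conormal}.

If $Z<0$, then $\cN=0$. Indeed, let $u=\Psi w\in\cN$, and let $c$ be given by Lemmas \ref{l:conormal} and \ref{l:phg}. Green's formula gives $\Im\int_Y\overline{\psi w}\,(\psi w)'\dd h_0=0$ for all large $r$. Since $\Im(\bar\psi\psi')=1$ and $|\psi|^2w'\to0$, it follows that $c=0$. So $u$ is Schwartz. By Lemma \ref{l:ucp} and unique continuation, $u=0$.

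Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $\cN$. Choose $e_j\in C_c^\infty(X^\circ)$ with $\langle e_j,\phi_i\rangle=\delta_{ij}$, and set
\[
K=\sum_j\langle\,\cdot\,,e_j\rangle e_j .
\]
Then $(H+K)\phi_j=e_j$. Moreover, at $E=0$ the operator $L_*$ has no outgoing null vector. For $Z<0$ we have just shown this. For $Z>0$, such a vector gives a Schwartz solution of $(H+K)u=0$. Pairing with $\phi_j$ yields $\langle u,e_j\rangle=0$ for all $j$. So $Ku=0$, hence $u\in\cN$, and hence $u=0$.

\begin{proposition}\label{p:solve}
For $E\in[0,E_0]$ and $F\in S^{-2}$, there is a unique outgoing $a$ on $X^\circ$ with $L_*a=F$. It satisfies $\sN_0(a)+\|a\|_{L^2(X_{r_1})}\lesssim\|F\|_\cY$, uniformly in $E$.
\end{proposition}

\begin{proof}
We claim that $\|a\|_{L^2(X_{r_1})}\lesssim\|L_*a\|_\cY$ for all outgoing $a$ on $X_T$, provided that $E$ is small and $T\leq\infty$ is large. Otherwise there are $E_j\to0$, $T_j\to\infty$ and outgoing $a_j$, with $\|a_j\|_{L^2(X_{r_1})}=1$ and $\|L_*a_j\|_\cY\to0$. By \eqref{e:est0} and elliptic regularity, a subsequence converges in $H^1_{\mathrm{loc}}$ to a nonzero null vector of $L_*$ at $E=0$. The limit is outgoing by Fatou's lemma, which is a contradiction.

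The claim and \eqref{e:est0} give the bound and uniqueness. For $T<\infty$, the outgoing problem is an elliptic Neumann problem. It has index zero, so it is solvable. Letting $T\to\infty$ along a subsequence gives existence on $X^\circ$.
\end{proof}

\begin{proposition}\label{p:flat}
If $F\in E^\infty\cR$, then there is $w\in E^\infty\cA^0$ with $L_Kw=F$.
\end{proposition}

\begin{proof}
Let $\mathcal X=\{a\in S^0:a'\in S^{-2}\}$. For fixed $E>0$ we have $\omega=O(1/r)$, so the elements of $\mathcal X$ are outgoing. By Proposition \ref{p:solve} and Lemma \ref{l:conormal}, $L_*:\mathcal X\to S^{-2}$ is bijective, and its inverse satisfies seminorm estimates whose constants are polynomial in $1/E$. By \eqref{e:Lstar}, the maps $\partial_E^jL_*:\mathcal X\to S^{-2}$ satisfy such estimates too. The identity
\[
L_*(E_1)^{-1}-L_*(E_2)^{-1}=L_*(E_1)^{-1}\big(L_*(E_2)-L_*(E_1)\big)L_*(E_2)^{-1}
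\]
now shows that $w=nL_*^{-1}(F/n)$ is smooth in $E>0$, and that all its $E$-derivatives are $O(E^\infty)$ in $S^0$. Apply Lemma \ref{l:phg}(ii).
\end{proof}

\begin{lemma}\label{l:schwartz}
If $Z>0$, then $\ker_{L^2}H=\cN$, and $H$ maps $\cS\cap\cN^\perp$ onto itself.
\end{lemma}

\begin{proof}
If $\phi\in\ker_{L^2}H$, then $\phi-\sum_j\langle\phi,e_j\rangle\phi_j$ is annihilated by $H+K$. It is therefore orthogonal to $(H+K)\cS$. This space contains $C_c^\infty$, by Proposition \ref{p:solve} and Lemma \ref{l:conormal}. So $\phi\in\cN$.

On the Hilbert space $\mathcal H=\{v:\nabla v,\ r^{-\mu/2}v\in L^2\}$, the quadratic form of $H$ is a compact perturbation of a coercive form. Suppose that $v\in\mathcal H$ and $Hv\in\cS$. With $m=(r/(1+\eta r))^N$, we have
\[
\int|\nabla(mv)|^2+\big(V-|\nabla\log m|^2\big)|mv|^2=\Re\langle mHv,mv\rangle .
\]
Since $\mu<2$, we have $|\nabla\log m|^2\leq V/2$ outside a compact set independent of $\eta$. Letting $\eta\to0$ gives $r^{N-\mu/2}v\in L^2$ for every $N$. So $v\in\cS$, by elliptic regularity. In particular, the null space of $H$ in $\mathcal H$ is $\cN$, and the Fredholm alternative completes the proof.
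\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proposition}\label{p:K}
If $F\in\cR$, then there is $w\in C^\infty(Y)+\cB^\epsilon$ such that $L_Kw=F$ and $w/n$ is outgoing for each $E\in[0,E_0]$.
\end{proposition}

\begin{proof}
We first construct an $O(E)$-quasimode. At $E=0$, let $w_0=nL_*^{-1}(F/n)$. By Lemmas \ref{l:conormal} and \ref{l:phg}, there is $c\in C^\infty(Y)$ such that $w_0-c$ is phg of order $\geq\epsilon$. Let $\chi_1(s)$ equal one near $s=0$ and vanish for $s\geq1/4$, and put
\[
w_1=c+\chi_1(s)(w_0-c)\in c+\cA^\epsilon .
\]
By \eqref{e:transport}, $L_Kw_1-F\in\cF^\epsilon$. This function vanishes at zf, so it equals $EG$ with $G\in\cF^{\epsilon-\mu}$. Proposition \ref{p:formal} gives $w_2\in\cB^{\epsilon-\mu}$ with $L_Kw_2+G\in\cR$, since $K$ contributes only elements of $\cR$. Thus $w^{(0)}=w_1+Ew_2\in c+\cB^\epsilon$ satisfies
\[
L_Kw^{(0)}=F-EF^{(1)},\qquad F^{(1)}\in\cR .
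\]

Repeat this with $F^{(1)}$ in place of $F$, and so on. This gives $w^{(j)}\in C^\infty(Y)+\cB^\epsilon$ and $F^{(j)}\in\cR$ with $L_Kw^{(j)}=F^{(j)}-EF^{(j+1)}$. The orders of $E^jw^{(j)}$ at zf and at tf tend to infinity, and the index set at bf is fixed. So we can form a Borel sum $w$ of $\sum_jE^jw^{(j)}$, using cutoffs in $E$. These cutoffs commute with $L_K$, and if they shrink quickly enough then $L_Kw-F\in E^\infty\cR$. Proposition \ref{p:flat} removes this error.

At $E=0$ we have $w=w_0$, so $w/n$ is outgoing. For $E>0$ we have $w/n\in S^0$, and \eqref{e:Lstar} gives $(w/n)'\in S^{-2}$, so it is outgoing then too.
\end{proof}

It remains to remove $K$.

\begin{theorem}\label{t:C}
Let $f=\Psi F$ with $F\in\cR$. Then
\[
R(E+i0)f=E^{-1}\Psi w,\qquad w\in C^\infty(Y)+\cB^\epsilon .
\]
If $f\perp\cN$, this holds without the factor $E^{-1}$. If $F\in E^\infty\cR$, then $w\in E^\infty\cA^0$. Moreover, in $L^2(X,g)$,
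\begin{equation}\label{e:weighted}
\big\|r^{-2}\psi^{-1}R(E+i0)f\big\|\lesssim E^{-1}\big\|r^2\psi^{-1}f\big\| .
\end{equation}
\end{theorem}

\begin{proof}
Write $\tilde Rf=\Psi nL_*^{-1}(F/n)$. This solves $(H+K-E)\tilde Rf=f$, and it is described by Proposition \ref{p:K}. We look for a solution of $(H-E)u=f$ of the form
\[
u=\tilde Rf+\sum_jz_j(E)\,\tilde Re_j .
\]
The condition for this is $z_i=\langle u,e_i\rangle$ for all $i$. Since $e_i=(H+K)\phi_i$, we have
\begin{equation}\label{e:pair}
\langle\tilde Rf,e_i\rangle=\langle f,\phi_i\rangle+E\langle\tilde Rf,\phi_i\rangle,
\end{equation}
and likewise with $e_j$ in place of $f$. So the condition becomes
\begin{equation}\label{e:system}
\sum_j\langle\tilde Re_j,\phi_i\rangle z_j=-E^{-1}\langle f,\phi_i\rangle-\langle\tilde Rf,\phi_i\rangle .
\end{equation}
The pairings of $\tilde Rf$ and $\tilde Re_j$ with $\phi_i$ are continuous at $E=0$, by dominated convergence. The other two pairings in \eqref{e:pair} are smooth in $E$, so these are smooth as well. At $E=0$ we have $\tilde Re_j=\phi_j$, so the matrix in \eqref{e:system} is then the identity.

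Hence \eqref{e:system} is solvable for small $E$, and $Ez_j$ is smooth on $[0,E_0]$, with value $-\langle f,\phi_j\rangle$ at $E=0$. If $f\perp\cN$, then $z_j$ is itself smooth. If $F\in E^\infty\cR$, then $z_j$ vanishes to infinite order, and $\Psi^{-1}\tilde Rf\in E^\infty\cA^0$ by Proposition \ref{p:flat}. The function $u$ is a Sommerfeld solution, and the construction applies to every $f\in C_c^\infty$. So $u=R(E+i0)f$, by Lemma \ref{l:somm}. Finally, \eqref{e:weighted} follows from the bound in Proposition \ref{p:solve} and from \eqref{e:system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(b)]
Since $\Im\Phi(r,E)\leq\Im\Phi(r,0)$, Lemma \ref{l:model}(iv) gives $f/\Psi\in\cR$. By Theorem \ref{t:C} and Lemma \ref{l:schwartz},
\[
E^\iota R(E+i0)f=J^{-1/2}(\psi a+\psi'b),\qquad a\in c+\cA^\epsilon,\quad b\in\varkappa^{-1}\cA^\epsilon,
\]
for $r\ge r_0$. Also $J^{-1/2}\in r^{-(d-1)/2}(1+\cA^\epsilon)$. This gives \eqref{e:Airy}. Together with Lemma \ref{l:model}(i), it gives \eqref{e:LG}.

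Let $u_0$ be the value of $E^\iota R(E+i0)f$ at $E=0$, and suppose that $f\in C_c^\infty$ and $c=0$. By Lemmas \ref{l:phg}(i) and \ref{l:ucp}, $u_0$ has compact support. If $\iota=0$, this means that $f=Hu_0\in HC_c^\infty$. If $\iota=1$, then $u_0=-\sum_j\langle f,\phi_j\rangle\phi_j$ is a nonzero solution of $Hu_0=0$, and this contradicts unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(a)]
By complex conjugation it suffices to treat $R=R(E+i0)$. For $Z<0$ the statement follows from Theorem \ref{t:C}, as in the proof of (b). So let $Z>0$.

We first remove the exponential weight from \eqref{e:weighted}. For $f_1,f_2\in C_c^\infty$, consider the entire function
\[
z\longmapsto\int R\big(|\psi|^zf_1\big)\,|\psi|^{-z}f_2\,\mathrm{dvol}_g,
\]
which is bounded on vertical strips. On $\Re z=1$ it is at most $CE^{-1}\|r^2f_1\|\|r^2f_2\|$, by \eqref{e:weighted}. The same bound holds on $\Re z=-1$, because $H$ is real and so $R$ is its own transpose. The three lines theorem gives
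\begin{equation}\label{e:unweighted}
\|r^{-2}Rf_1\|_{L^2}\lesssim E^{-1}\|r^2f_1\|_{L^2}.
\end{equation}

Now let $f\in\cS$, and let $\Pi$ be the orthogonal projection onto $\cN$. By Lemma \ref{l:schwartz} and Borel's lemma, there is $v\in\cR$ with Taylor series $\sum_jE^jH^{-j-1}(1-\Pi)f$. Then $G=(1-\Pi)f-(H-E)v$ lies in $E^\infty\cR$. Since $\Im\Phi\leq\Sigma$, Lemma \ref{l:model}(iv) gives $e^{-\Sigma}G/\Psi\in E^\infty\cR$. By Theorem \ref{t:C} and Lemma \ref{l:somm},
\[
Rf=-E^{-1}\Pi f+v+RG,\qquad RG=e^\Sigma\Psi w,\quad w\in E^\infty\cA^0 .
\]
The first two terms are phg and vanish to infinite order at tf and bf. This remains true after multiplication by $e^{-i\varphi}$. For $s\geq4$ we have $RG=e^{i\varphi}J^{-1/2}k^{-1/2}w$, which also has the required form.

It remains to show that $RG$ is $O(E^\infty)$, with all derivatives, for $s\leq5$. Let $u_1$ be $RG$ cut off between $s=5$ and $s=6$. By the last formula, $G_1=(H-E)u_1\in E^\infty\cR$. For each $E>0$ the function $\partial_E^ju_1$ has compact support, so it is a Sommerfeld solution. Hence
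\[
\partial_E^ju_1=R\big(\partial_E^jG_1+j\,\partial_E^{j-1}u_1\big).
\]
On the supports $r\leq6/\lambda$. So \eqref{e:unweighted} and induction give $\|\partial_E^ju_1\|_{L^2}=O(E^\infty)$ for all $j$, and elliptic regularity finishes the proof.
\end{proof}

\section{The threshold law, and two counterexamples}\label{s:ex}

\subsection{The threshold law}

Let $f$ be as in Theorem \ref{t:A}(b), and put $U=J^{1/2}R(E+i0)f$. Green's formula gives
\[
\Im\langle R(E+i0)f,f\rangle=\lim_{r\to\infty}\Im\int_Y\bar UU'\dd h_0 .
\]
By \eqref{e:LG}, the spectral density of $f$ is therefore
\[
\pi^{-1}\Im\langle R(E+i0)f,f\rangle=\pi^{-1}E^{-2\iota}e^{-2\Sigma(E)}\big(\|c\|_{L^2(Y)}^2+p(E)\big),
\]
where $p=\|a|_{\mathrm{bf}}\|^2-\|c\|^2$ is phg in $E$ of positive order. In the setting of Proposition \ref{p:normal} with $Z>0$,
\[
\Sigma(E)=Z^{1/\mu}E^{1/2-1/\mu}\int_0^1(s^{-\mu}-1)^{1/2}\dd s+(\text{a smooth function of }E).
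\]
For $\mu=1$ this gives Gamow's factor $e^{-\pi Z/\sqrt E}$. So the threshold laws of the radial theory \cite{Yaf82} hold without symmetry, and with a full expansion.

The leading coefficient is nonzero, for example, for every smooth nonzero $f\geq0$ supported in a sufficiently small ball. Indeed, if $f=Hv$ with $v\in C_c^\infty$, then $v$ is supported in that ball, by unique continuation. Pairing $f$ with a positive solution of $Hy=0$ near the ball then gives a contradiction.

\subsection{Proof of Theorem \ref{t:B}}

(a) We use the following case of \cite[Theorem 1.1]{FS04}. Suppose that $V=V_1+V_2$ is smooth and real, and that for some $\eta>0$
\begin{itemize}
\item $V_1\in S^{-\mu}$, $V_1\leq-\eta\langle r\rangle^{-\mu}$ and $-2V_1-r\partial_rV_1\geq-\eta V_1$;
\item $V_2=O(r^{-1-\mu/2-\eta})$.
\end{itemize}
Then $R(E+i0)f$ converges in $\langle r\rangle^\sigma L^2$ as $E\to0^+$, for every $\sigma>1/2+\mu/4$.

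This applies to our potential, with $V_1=-(\min\mathsf z+\chi(r)(\mathsf z-\min\mathsf z))\langle r\rangle^{-\mu}$, where $\chi$ is a nondecreasing cutoff equal to zero near $r=0$ and to one for large $r$. The limit $u_0$ solves $Hu_0=f$. If (a) were false, we would have $u_0=e^{i\varphi}a$, with $\varphi$ and $a$ phg on $X$ and $\varphi$ real.

The amplitude $a$ is not Schwartz, since otherwise $u_0$ would have compact support by Lemma \ref{l:ucp}. Let $r^{-l}(\log r)^jc(\theta)$ be its leading term, and put $\nu=1-\mu/2$. The weighted bounds on $u_0$ imply that
\[
\kappa:=d-2+\nu-2l\leq0 .
\]
Let $\Omega=\{c\neq0\}$. Locally uniformly over $\Omega$, the real part of the equation $u_0^{-1}Hu_0=0$ gives
\[
|\nabla\varphi|^2+V=O(r^{-1}|\nabla\varphi|+r^{-2}).
\]
So, over $\Omega$, the leading term of $\varphi$ is $r^\nu\phi(\theta)$, where $\phi\in C^\infty(\mathbb S^{d-1})$ and
\[
\nu^2\phi^2+|\mathrm d\phi|^2=\mathsf z\quad\text{on }\Omega .
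\]
The current $\Im(\bar u_0\nabla u_0)=|a|^2\nabla\varphi+\Im(\bar a\nabla a)$ is divergence free for large $r$. Its leading term gives
\[
\kappa\nu\phi|c|^2+\operatorname{div}_{\mathbb S^{d-1}}(|c|^2\nabla\phi)=0
\]
on $\Omega$, and this holds trivially off $\Omega$. Multiplying by $\phi$ and integrating, we find that
\[
\int|c|^2|\mathrm d\phi|^2=\kappa\nu\int|c|^2\phi^2\leq0 .
\]
Thus $\phi$ is locally constant on $\Omega$. So is $\mathsf z$, which is a contradiction.

(b) Suppose that $e^{-i\Phi}R(E+i0)f$ is phg near zf. It does not vanish there to infinite order, because $f\neq0$. The leading coefficient of $R(E+i0)f$ at zf then has the form $u_0=\Psi|_{E=0}\,w$, where $w\neq0$ is phg on $X$, and $Hu_0$ is either $0$ or $f$.

Suppose that $w$ has a leading term $r^{-l}(\log r)^jc(\theta)$. Let $\beta_0$ be the limit of $r^{\mu/2}\beta|_{E=0}$ as $r\to\infty$. By \eqref{e:L}, the coefficient of $r^{-l-1-\mu/2}(\log r)^j$ in $Lw$ is $(\mathsf z-2l\beta_0)c$. This must vanish, and the level sets of $\mathsf z$ have empty interior, so $c=0$. Hence $w$ is Schwartz, and $u_0$ has compact support by Lemma \ref{l:ucp}. This contradicts unique continuation if $Hu_0=0$, and it contradicts the choice of $f$ if $Hu_0=f$. \qed

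\appendix

\section{Unique continuation at exactly zero energy}

The following is a Rellich-type theorem, proved with a monotone functional in the manner of Kato \cite{Kat59}. For attractive potentials on $\mathbb R^d$, see \cite{FS04,IT26}.

\begin{lemma}\label{l:ucp}
Let $g$ satisfy \textup{(A1)}, and let $V$ be real and phg. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $V+\mathsf z(\theta)r^{-\mu}$ has order $>\mu$, for some smooth $\mathsf z>0$. In this case put $p=0$.
\item $V-V_0\in S^{-1-\mu/2}$, with $V_0$ as in \textup{(A2)} and $Z>0$. In this case put $p=V_0^{1/2}$.
\end{enumerate}
If $Hu=0$ for large $r$ and $\exp(\int^rp)\,u$ is Schwartz, then $u=0$ for large $r$.
\end{lemma}

\begin{proof}
As in \eqref{e:red}, $U=J^{1/2}u$ satisfies $U''=(r^{-2}\triangle(r)+\tilde V)U$, where $\tilde V-V\in S^{-2}$. For large $N$, put
\[
y=r^{-\epsilon},\quad\varrho=r^2(1+y),\quad\phi'=p+N(1-y)/r,\quad v=e^\phi U,\quad Q=\phi'^2-\tilde V .
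\]
Then $v''=2\phi'v'+\phi''v-Qv+r^{-2}\triangle(r)v$. So the functional
\[
\mathcal E=\varrho\big(\|v'\|^2+\langle Qv,v\rangle-r^{-2}\cD_r(v)\big)
\]
has derivative
\[
\mathcal E'=(\varrho'+4\varrho\phi')\|v'\|^2+2\varrho\phi''\Re\langle v,v'\rangle+\langle(\varrho Q)'v,v\rangle-y'\cD_r(v)-(1+y)\dot\cD_r(v).
\]
For large $r$, the last two terms have a nonnegative sum. Since $|\phi''|\lesssim\phi'/r$, the first two terms add up to at least $-C\phi'\|v\|^2$, with $C$ independent of $N$. Next,
\[
\varrho Q=(1+y)\big[N^2(1-y)^2+2Nrp(1-y)+r^2(p^2-\tilde V)\big].
\]
In case (i), this gives $(\varrho Q)'\gtrsim N^2r^{-1-\epsilon}+r^{1-\mu}\geq Nr^{-(\mu+\epsilon)/2}$, while $\phi'\leq N/r$. In case (ii), it gives $(\varrho Q)'\gtrsim Nr^{-\mu/2}$ for large $N$, while $\phi'\lesssim r^{-\mu/2}+N/r$.

In both cases there is a radius beyond which $\mathcal E'\geq0$ for all large $N$. By hypothesis $\mathcal E\to0$ as $r\to\infty$, so $\mathcal E\leq0$ beyond that radius. In particular $\langle QU,U\rangle\leq r^{-2}\cD_r(U)$ there. Letting $N\to\infty$ gives $U=0$.
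\end{proof}

\section{Deferred proofs from \S\ref{s:setup}}\label{s:omitted}

\begin{proof}[Proof of Proposition \ref{p:normal}]
This is a variant of the normal form of \cite{JS99}. Put $x=1/r$. The hypotheses give
\[
g^{-1}(\mathrm dr,\mathrm dr)\in1-\mathfrak mx+x^2C^\infty,\qquad g^{-1}(\mathrm dr,\mathrm d\theta^i),\ g^{-1}(\mathrm d\theta^i,\mathrm d\theta^j)\in x^2C^\infty .
\]
Let $\tilde r=r+\frac12\mathfrak m\log r+p(x,\theta)$. Then $x^{-2}(|\mathrm d\tilde r|^2-1)$ is a smooth function of $(x,\theta,\partial_xp,\mathrm d_Yp)$. At $x=0$ it is affine in $\partial_xp$, with slope $-2$. So the equation $|\mathrm d\tilde r|=1$ is noncharacteristic at $Y$, and it has a smooth solution $p$ with $p|_Y=0$.

The vector field $x^{-2}\nabla\tilde r$ is smooth and transverse to $Y$. Let $\tilde\theta$ be constant along its flow and equal to $\theta$ on $Y$. Then $g=\mathrm d\tilde r^2+\tilde r^2h$, with $h\in(r/\tilde r)^2C^\infty(X)$. The function $\tilde r/r-1$ is phg of order $\geq1$, so the change of coordinates preserves polyhomogeneity. Finally, $V-Z\tilde r^{-\mu}$ has order $\geq1+\mu$, which exceeds $1+\mu/2$.
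\end{proof}

\begin{proof}[Proof of Lemma \ref{l:model}]
Where $\psi=\psi_{\mathrm{LG}}$, we have
\begin{equation}\label{e:betaLG}
\beta=-ik+\frac{q'}{4q},\qquad\Theta=k^{1/2}(k^{-1/2})'' .
\end{equation}
This gives (i) and (ii) there. If $Z<0$, then
\[
\Re\beta=\frac{q'}{4q}=-\frac{\mu+o(1)}{4r}\,\frac{|V_0|}{|V_0|+E},
\]
which gives (iii).

Now let $Z>0$. On $1/4\leq s\leq4$, put $\hbar=\lambda E^{-1/2}$, which is comparable to $(r\varkappa)^{-1}$. By \eqref{e:q1},
\[
\zeta=\hbar^{-2/3}(s_*-s)\Big(\frac32\int_0^1\tau^{1/2}q_1^{1/2}\big(s_*+\tau(s-s_*)\big)\dd\tau\Big)^{2/3},
\]
and the last factor is phg, continuous and positive. Let $\Ai_+=\Bi+i\Ai$ and $\xi=\frac23|\zeta|^{3/2}$. By \cite[\S9.7]{DLMF},
\[
\pi^{1/2}|\zeta|^{1/4}\Ai_+(\zeta)=
\begin{cases}e^{\xi}\,m_+(1/\xi)&(\zeta>0),\\ e^{i\xi+i\pi/4}\,m_-(1/\xi)&(\zeta<0),\end{cases}
\]
where $m_\pm$ are smooth up to $0$ and $m_\pm(0)=1$. Fix a small $\eta>0$. It follows that, for $|s-1|\geq\eta$ and small $E$, we have $\psi=\psi_{\mathrm{LG}}(1+\hbar m)$ with $m$ phg and continuous. This changes $\beta$ in \eqref{e:betaLG} by a phg function of size $O(\hbar/r)$, and changes $\Theta$ by an element of $r^{-2}\cA^0$. So (i) and (ii) hold for $|s-1|\geq\eta$. So does (iii): for $s\leq1-\eta$ the term $-ik=q^{1/2}$ dominates $1/r$, and for $s\geq1+\eta$ the function $k$ is real and $q'/q>0$.

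It remains to consider $|s-1|\leq\eta$, where $\psi=\psi_{\Ai}$. Since $\zeta\zeta'^2=q$, we have
\[
\Theta=|\zeta'|^{1/2}(|\zeta'|^{-1/2})''\in r^{-2}\cA^0,\qquad\beta=\frac{\zeta''}{2\zeta'}+|\zeta'|\,\mathsf b(\zeta),\qquad\mathsf b=\frac{\partial_\zeta\Ai_+}{\Ai_+} .
\]
By \cite[(9.11.4)]{DLMF},
\[
|\Ai_+(\zeta)|^2=\pi^{-3/2}\int_0^\infty\tau^{-1/2}e^{\zeta\tau-\tau^3/12}\dd\tau .
\]
So $\Ai_+$ has no real zeros, and $\Re\mathsf b>0$. Together with the asymptotics above, this gives
\[
\Re\mathsf b\gtrsim\langle\zeta\rangle^{-1},\qquad|\mathsf b|\lesssim\langle\zeta\rangle^{1/2},\qquad|\partial_\zeta\mathsf b|\lesssim\langle\zeta\rangle^{-1/2}.
\]
Now $\zeta''/\zeta'=O(1/r)$, while $|\zeta'|\langle\zeta\rangle^{-1}\gtrsim r^{-1}(|s-s_*|+\hbar^{2/3})^{-1}$. So, for small $\eta$ and $E$, we have $\Re\beta\gtrsim|\zeta'|\langle\zeta\rangle^{-1}$, and (iii) follows. Also $|\zeta'|\langle\zeta\rangle^{1/2}\lesssim\varkappa$. Hence $|\beta|\lesssim\varkappa$, and
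\[
|\beta'|\lesssim\varkappa/r+\zeta'^2\langle\zeta\rangle^{-1/2}\lesssim\varkappa\big(r^{-1}+|\zeta'|\langle\zeta\rangle^{-1}\big)\lesssim\varkappa\omega .
\]
This proves (ii).

Finally, (iv) is read off from the formulas for $\psi$. For $s\leq1/4$, each $E$-derivative of $k$ costs a factor $r^\mu$. For $s\geq1/4$, powers of $1/E$ are bounded by powers of $r$.
\end{proof}

\end{document}
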